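\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Mix}{\mathcal{S}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
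\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\slot}{\mathrm{slot}}

\begin{document}

\title{Confinement against weak mixing and the complexity of the class $\W^\perp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of describing the class $\W^\perp$ of ergodic systems that are disjoint from all weakly mixing systems. The analogous problem for disjointness from all ergodic systems has been solved by means of \emph{confined extensions}. We prove that no solution of that kind exists for weak mixing: $\W^\perp$ and its class of multipliers are complete coanalytic, hence not Borel. The same holds with mixing in place of weak mixing. Moreover, the factors of confined extensions of an analytic family of systems in $\W^\perp$ never exhaust the multipliers. The proof uses $S,\Id$ transformations over an irrational rotation, where $S$ is a mixing simple automorphism with a prescribed tree of square roots. Such an extension is never confined, but it is \emph{confined against weakly mixing systems} exactly when the tree is well-founded.
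\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

For a class $\C$ of measure preserving systems, let $\C^\perp$ be the class of ergodic systems disjoint from every member of $\C$. An ergodic system is a \emph{multiplier} of $\C^\perp$ if all its ergodic joinings with members of $\C^\perp$ belong to $\C^\perp$. The multipliers form a class $\M(\C^\perp)\subset\C^\perp$. We write $\W$ for the weakly mixing systems and $\Mix$ for the mixing systems.

The problem of describing $\W^\perp$ is as old as disjointness. Furstenberg \cite{Fur} showed that $\W^\perp$ contains the ergodic distal systems, and Glasner and Weiss \cite{GW} showed that it contains others. Glasner \cite{Gl94} found non-distal multipliers (see also \cite{DL}), and Lema\'nczyk and Parreau \cite{LP} proved that $\M(\W^\perp)\neq\W^\perp$. No description of either class has been found. Farhangi, Moreira and Zelada \cite{FMZ} give a recent account of the problem, together with sufficient conditions, originating in work of Parreau, for being a multiplier of $\W^\perp$ or of $\Mix^\perp$.

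With ergodicity in place of weak mixing, both questions have been answered. Following Benzoni \cite{Ben}, an extension $\bfX\to\bfY$ is \emph{confined} if any system that is joined with $\bfX$ and independent of $\bfY$ is independent of $\bfX$. The useful feature of this notion is that it can be tested on the $2$-fold self-joinings of $\bfX$ alone. G\'orska, Lema\'nczyk and de la Rue \cite[Theorem A]{GLR} proved that a system is disjoint from all ergodic systems exactly when it is a confined extension of an identity. The corresponding multipliers are the identities \cite{BGR}.

This suggests that $\W^\perp$ should consist of the confined extensions of ergodic rotations. These systems do belong to $\W^\perp$. They include all ergodic distal systems, because being confined over the Kronecker factor means being quasi-disjoint from oneself in the sense of \cite{MRR}, where this is proved for distal systems. However, the guess is wrong.

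\begin{exe}\label{exe:intro}
Fix, for the whole paper, an irrational $\alpha\in(0,1)$, and let $\bfR$ be the rotation by $\alpha$ on $[0,1)$. Given $\bfX=(X,\mu,S)$, let $\bfR\ltimes\bfX$ be the $S,\Id$ transformation
\[
(\theta,x)\longmapsto\big(\{\theta+\alpha\},\,S^{\lfloor\theta+\alpha\rfloor}x\big)
\]
on $([0,1)\times X,\Leb\otimes\mu)$. If $S$ is the time-one map of a flow $(S_t)$, the change of variables $(\theta,x)\mapsto(\theta,S_\theta x)$ turns it into the direct product of $\bfR$ and $S_\alpha$. If instead $S$ is Chacon's transformation, we will see in Remark \ref{rmq:chacon} that $\bfR\ltimes\bfX$ is a multiplier of $\W^\perp$ which is not confined over its Kronecker factor.
\end{exe}

Our main result shows that the guess cannot be repaired. Let $\Aut$ be the Polish group of automorphisms of $([0,1)^2,\Leb)$. When we speak of the complexity of a class of systems, we mean that of its trace on $\Aut$.

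\begin{thm}\label{thm:main}
There is a continuous map $\tau\mapsto T_\tau$ from the space of trees on $\bbN$ to $\Aut$ such that each $T_\tau$ is an ergodic extension of $\bfR$, via the first coordinate, and:
\begin{enumerate}
\item[(i)] if $\tau$ is well-founded, then $T_\tau\in\M(\W^\perp)$;
\item[(ii)] if $\tau$ has an infinite branch, then $T_\tau$ is isomorphic, over $\bfR$, to the direct product of $\bfR$ and a non-trivial mixing system.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:complexity}
The classes $\W^\perp$, $\M(\W^\perp)$, $\Mix^\perp$ and $\M(\Mix^\perp)$ are complete coanalytic. No class lying between $\M(\W^\perp)$ and $\Mix^\perp$ is analytic.
\end{thm}

So membership in $\W^\perp$ is not expressed by any Borel condition on a system. Nor is it expressed by the existence of auxiliary objects, such as factors, cocycles or joinings, satisfying a Borel condition. In this sense the description problem has a negative solution. The second assertion also covers the systems disjoint from all mildly mixing systems. In terms of confinement, we obtain that no analytic family can take the place of the identities in the theorem of \cite{GLR}:

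\begin{thm}\label{thm:no_structure}
Let $\A\subset\Aut$ be an analytic set contained in $\W^\perp$, or merely in $\Mix^\perp$. There is a well-founded tree $\tau$ with the following property. In every joining of $T_\tau$ with a confined extension $E$ of a member of $\A$, the systems $T_\tau$ and $E$ are relatively independent over the factor $\bfR$ of $T_\tau$. In particular, the multiplier $T_\tau$ is not a factor of any such $E$.
\end{thm}

The closest earlier result on complexity is the theorem of Beleznay and Foreman \cite{BF} that the distal systems form a complete coanalytic set. Its mechanism, long towers of compact extensions, stays within the confined extensions of rotations and does not apply to $\W^\perp$.

Our strategy resembles the treatment of $T,T^{-1}$ transformations in \cite{Ben}. We take a skew product whose fibre has the PID property, and we use relatively independent products to turn joinings with an unknown system into self-joinings. The fibre is built with Ornstein's random spacers \cite{Orn}, first applied to joinings by Rudolph \cite{Rud}. Prescribing the centralizer of a simple map through a rank-one action of a larger group is an idea of del Junco \cite{dJ}; see also \cite{Mad,Dan}. Trees were coded into centralizers by Foreman, Rudolph and Weiss \cite{FRW}, and the abelian group that we attach to a tree is a classical one. What is specific to our construction is that a root of depth $k$ is given independent spacers on only a proportion $(3/4)^k$ of the columns. This allows the roots along a branch to generate a flow, while we can still compute the whole centralizer.

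\subsubsection*{Outline of the paper}
Section \ref{sect:confined} defines confinement against a class and relates it to multipliers. Section \ref{sect:SId} gives conditions on $\bfX$ and its centralizer under which $\bfR\ltimes\bfX$ is a multiplier. Section \ref{sect:construction} builds the required systems (Theorem \ref{thm:construction}). The three theorems above are deduced in Section \ref{sect:application}.

\subsection{Notations}

A \emph{system} $\bfX=(X,\mu,S)$ is an invertible measure preserving transformation of a Lebesgue probability space. Flows are measurable and measure preserving. We write $\bfX\otimes\bfY$ for the direct product and $\bfX\vee\bfY$ for the system given by a joining. The centralizer $C(S)$ is the Polish group of automorphisms of $(X,\mu)$ commuting with $S$. We set $\bbT:=\bbR/\bbZ$, and $\|t\|$ is the distance from $t\in\bbT$ to $0$.

A weakly mixing system $\bfX$ is \emph{$2$-fold simple} if each ergodic $2$-fold self-joining is either $\mu\otimes\mu$ or the graph joining of some $U\in C(S)$. It has the \emph{$k$-fold PID property} if $\mu^{\otimes k}$ is its only pairwise independent $k$-fold self-joining \cite{JR}. We use the following part of Veech's theorem (\cite{Vee}; see also \cite{JR}): \emph{if $\bfX$ is weakly mixing and $2$-fold simple, the elements of $C(S)$ that fix every set of a given non-trivial factor $\sigma$-algebra form a compact group.}

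For $v\in\bbN^{<\bbN}$, we denote its length by $|v|$ and, if $v\neq\emptyset$, its parent by $v^-$. We write $v\preceq v'$ if $v$ is a prefix of $v'$. A \emph{tree} is a non-empty subset of $\bbN^{<\bbN}$ closed under prefixes. It is \emph{well-founded} if it has no infinite branch. Trees form a compact metrizable space, in which the well-founded trees form a complete coanalytic set, hence a non-analytic one \cite[Theorem 27.1]{Kec}. We also use that a Borel homomorphism between Polish groups is continuous \cite[Theorem 9.10]{Kec}, and that a continuous surjective one is open.

\section{Confinement against a class of systems}\label{sect:confined}

We recall from \cite[Section 3.1]{Ben} that $\bfX\to\bfY$ is confined if and only if the product joining is the only $2$-fold self-joining of $\bfX$ making the two copies of $\bfY$ independent. We weaken the definition by restricting the systems against which the extension is tested.

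\begin{defi}
Let $\C$ be a class of systems. An extension $\bfX\to\bfY$ is \emph{confined against $\C$} if, in every joining of $\bfX$ with a system $\bfW\in\C$ in which $\bfW$ is independent of $\bfY$, the system $\bfW$ is independent of $\bfX$.
\end{defi}

Such an extension lifts disjointness from the members of $\C$. In particular, an ergodic extension of $\bfR$ belongs to $\W^\perp$ if and only if it is confined against $\W$. For multipliers, there is again a test on $2$-fold self-joinings. It is essentially due to Lema\'nczyk and Parreau \cite{LP}, and we prove it in the form that we need.

\begin{prop}\label{prop:multiplier}
Let $\C\subset\W$ and let $\bfX$ be ergodic. The following are equivalent:
\begin{enumerate}
\item[(i)] $\bfX\in\M(\C^\perp)$;
\item[(ii)] every ergodic $2$-fold self-joining of $\bfX$ belongs to $\C^\perp$;
\item[(iii)] every $2$-fold self-joining of $\bfX$ is disjoint from every member of $\C$;
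\item[(iv)] for every system $\bfY$ and every joining $\bfX\vee\bfY$, the extension $\bfX\vee\bfY\to\bfY$ is confined against $\C$.
\end{enumerate}
In particular, $\bfR\in\M(\W^\perp)\subset\M(\C^\perp)$.
\end{prop}

\begin{proof}
\textbf{(i) $\Rightarrow$ (ii).} Joining $\bfX$ with the one-point system gives $\bfX\in\C^\perp$. We can then join $\bfX$ with itself.

\textbf{(ii) $\Rightarrow$ (iii).} Consider a joining of $\bfX$, $\bfX$ and $\bfW=(\Omega,\rho,Q)\in\C$. Almost every ergodic component projects to an ergodic self-joining of $\bfX$ and to $\rho$, so it is the product of these two measures. It remains to integrate.

\textbf{(iii) $\Rightarrow$ (iv).} Let $\lambda$ be a joining of $\bfX$, $\bfY$ and $\bfW\in\C$ whose projection on $Y\times\Omega$ is the product measure $\nu\otimes\rho$. Take a bounded real function $f$ on $X$ and set
\[
F(y,\omega):=\bbE_\lambda[f(x)\,|\,y,\omega],\qquad F_\omega:=F(\cdot,\omega)\in L^2(\nu).
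\]
It suffices to show that $F$ depends only on $y$.

For $n\in\bbZ$, the joining $\lambda_n:=(\Id\times\Id\times Q^{-n})_*\lambda$ also projects to $\nu\otimes\rho$. In the relatively independent product of $\lambda$ and $\lambda_n$ over $\bfY\otimes\bfW$, we have
\[
\bbE[f(x)f(x')\,|\,\omega]=\langle F_\omega,F_{Q^n\omega}\rangle .
\]
By (iii), this is almost surely constant. Using also the case $n=0$, we see that $\|F_{Q^n\omega}-F_\omega\|_2$ is almost surely constant, hence equal to
\[
\gamma_n:=\|F\circ(\Id\times Q^n)-F\|_2 .
\]
Given $\eta>0$, choose $A\subset\Omega$ of positive measure on which $F_\omega$ stays in a ball of radius $\eta$. The set of $n$ with $\rho(A\cap Q^{-n}A)>0$ has bounded gaps, and $\gamma_n\leq2\eta$ for those $n$. So the orbit of $F$ under $\Id\times Q$ is totally bounded. For each $g\in L^2(\nu)$, the function $\omega\mapsto\langle F_\omega,g\rangle$ therefore has a totally bounded $Q$-orbit, and by weak mixing it is constant. Thus $F_\omega$ is almost surely constant.

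\textbf{(iv) $\Rightarrow$ (i).} This is immediate from the definitions.

The last assertion follows from (ii), since the ergodic self-joinings of $\bfR$ are isomorphic to $\bfR$.
\end{proof}

\section{$S,\Id$ transformations over a rotation}\label{sect:SId}

We call a system \emph{embeddable} if it is the time-one map of a flow.

\subsection{A criterion for being a multiplier}

The aim of this part is the following result.

\begin{thm}\label{thm:SId}
Let $\bfX$ be weakly mixing and $2$-fold simple, with the $4$-fold PID property. If $\bfX$ is disjoint from every ergodic embeddable system, then $\bfR\ltimes\bfX\in\M(\W^\perp)$.
\end{thm}

The transformation of $\bfR\ltimes\bfX$ is the time-$\alpha$ map of the suspension flow
\[
\hat S_t(\theta,x):=\big(\{\theta+t\},S^{\lfloor\theta+t\rfloor}x\big).
\]
We use two standard facts. First, the invariant probability measures of this flow are the products of $\Leb$ with the $S$-invariant ones, and this correspondence preserves ergodicity. Second, if $\bfX$ is weakly mixing, the eigenfunctions of the flow are the multiples of $e^{2\pi ik\theta}$, $k\in\bbZ$. In that case, for irrational $t$, the map $\hat S_t$ is ergodic and its Kronecker factor is generated by $\theta$.

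\begin{lem}\label{lem:suspension}
If $\bfX$ is weakly mixing and disjoint from every ergodic embeddable system, then $\bfR\ltimes\bfX\in\W^\perp$.
\end{lem}

\begin{proof}
We first show that $(\hat S_t)$ is disjoint from every flow $(\Phi_t)$ on $(Y,\nu)$ for which $\Phi_1$ is ergodic. The map $(\theta,x,y)\mapsto(\theta,x,\Phi_{-\theta}y)$ conjugates $(\hat S_t\times\Phi_t)$ to the suspension of $S\times\Phi_1$. It therefore sends a joining of the two flows to a measure $\Leb\otimes\lambda'$, with $\lambda'$ invariant under $S\times\Phi_1$. The first marginal of $\lambda'$ is $\mu$. The second marginal $\nu'$ is $\Phi_1$-invariant and satisfies $\int_0^1(\Phi_\theta)_*\nu'\,d\theta=\nu$, so $\nu'=\nu$ by ergodicity of $\Phi_1$. By assumption $\lambda'=\mu\otimes\nu$, and the initial joining is the product measure.

Now let $\bfW=(\Omega,\rho,Q)$ be weakly mixing, and let $\lambda$ be a joining of $\hat S_\alpha$ and $Q$. The flow $\Phi_t:=\hat Q_{t/\alpha}$ has an ergodic time-one map, because $1/\alpha$ is irrational. Take $(\xi,\omega)$ with law $\lambda$ and, independently, $u$ uniform on $[0,1)$. The law of $\big(\hat S_{\alpha u}\xi,(u,\omega)\big)$ is a joining of $(\hat S_t)$ and $(\Phi_t)$, so it is the product measure. Thus the conditional law of $\hat S_{\alpha u}\xi$ given $(u,\omega)$ is $\Leb\otimes\mu$, and so is that of $\xi$. Hence $\lambda$ is the product measure.
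\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SId}]
We first check that $\bfX\otimes\bfX$ is also disjoint from every ergodic embeddable system $\bfZ$, by the argument of Ryzhikov used in \cite[Section 4.2]{Ben}. In a joining of $\bfX\otimes\bfX$ with $\bfZ$, each copy of $\bfX$ is independent of $\bfZ$. In the relatively independent product of this joining with itself over $\bfZ$, the four copies of $\bfX$ are then pairwise independent, hence mutually independent. So $\bbE[F\,|\,\bfZ]$ has variance zero for every bounded $F$ on $X^2$, as claimed.

By Lemma \ref{lem:suspension}, both $\bfR\ltimes\bfX$ and $\bfR\ltimes(\bfX\otimes\bfX)$ belong to $\W^\perp$. In view of Proposition \ref{prop:multiplier}, it remains to show that any ergodic $2$-fold self-joining $\lambda$ of $\hat S_\alpha$ is isomorphic to one of these two systems.

The function $\theta'-\theta \bmod 1$ is invariant, hence constant. After composing the second coordinate with a suitable $\hat S_t$, we may assume that $\theta'=\theta$. Then $\lambda$ is a measure on $[0,1)\times X^2$ which is ergodic for $\Psi_\alpha$, where $(\Psi_t)$ is the suspension of $S\times S$. The measure
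\[
\bar\lambda:=\frac1\alpha\int_0^\alpha(\Psi_t)_*\lambda\,dt
\]
is invariant and ergodic for the flow. So $\bar\lambda=\Leb\otimes\lambda'$, where $\lambda'$ is an ergodic self-joining of $\bfX$. By simplicity, $(X^2,\lambda',S\times S)$ is isomorphic to $\bfX$ or to $\bfX\otimes\bfX$. In particular it is weakly mixing, so $\bar\lambda$ is ergodic for $\Psi_\alpha$. Since each $(\Psi_t)_*\lambda$ is $\Psi_\alpha$-invariant, almost all of them equal $\bar\lambda$. Therefore $\lambda=\bar\lambda$.
\end{proof}

\subsection{Trees of characters and disjointness from flows}

We now read the last assumption of Theorem \ref{thm:SId} on the centralizer.

\begin{defi}\label{def:characters}
Let $\tau$ be a tree. A \emph{$\tau$-family of characters} for $S$ consists of continuous homomorphisms $\ell:C(S)\to\bbR$ and $\chi_v:C(S)\to\bbT$, for $v\in\tau\setminus\{\emptyset\}$, such that:
\begin{enumerate}
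\item[(a)] $\ell(S)=1$, and $\chi_v(S)=0$ for all $v$;
\item[(b)] $\sum_{|v|=k}\|\chi_v(U)\|<\infty$ for all $U\in C(S)$ and $k\geq1$;
\item[(c)] $\ell\bmod1=\sum_{|v|=1}\chi_v$, and $2\chi_v=\sum_{(v')^-=v}\chi_{v'}$ for all $v\neq\emptyset$.
\end{enumerate}
All sums run over nodes of $\tau$, and empty sums are zero.
\end{defi}

\begin{prop}\label{prop:flows}
Let $\bfX=(X,\mu,S)$ be weakly mixing and $2$-fold simple. If $S$ has a $\tau$-family of characters for some well-founded tree $\tau$, then $\bfX$ is disjoint from every ergodic embeddable system.
\end{prop}

\begin{proof}
Assume that $(\Phi_t)$ is a flow on $(Y,\nu)$ such that $\Phi_1$ is ergodic and not disjoint from $S$. Choose an ergodic joining $\lambda\neq\mu\otimes\nu$ of $S$ and $\Phi_1$, and a real function $f\in L^2(\mu)$ of mean zero such that $g:=\bbE_\lambda[f(x)\,|\,y]\neq0$. The set
\[
G:=\{(U,t)\in C(S)\times\bbR:\ (U\times\Phi_t)_*\lambda=\lambda\}
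\]
is a closed subgroup, which contains the central element $(S,1)$.

\emph{The group $G$ projects onto $\bbR$.} The measure $\lambda_t:=(\Id\times\Phi_t)_*\lambda$ is also an ergodic joining. In the relatively independent product of $\lambda$ and $\lambda_t$ over $Y$,
\[
\bbE[f(x)f(x')]=\int g\cdot g\circ\Phi_{-t}\,d\nu,
\]
which is positive for small $|t|$. Almost every ergodic component of this product projects to $\lambda$ on $(x,y)$, to $\lambda_t$ on $(x',y)$, and to an ergodic self-joining of $S$ on $(x,x')$. For small $|t|$, this self-joining is not almost always $\mu\otimes\mu$. So, for one such component, $x'=Ux$ almost surely for some $U\in C(S)$. Then $\lambda_t=(U\times\Id)_*\lambda$, that is, $(U^{-1},t)\in G$. The projection of $G$ is thus a subgroup of $\bbR$ containing a neighborhood of $0$.

\emph{The Polish group $\Gamma:=G/\langle(S,1)\rangle$ is compact.} The function $f_1:=\bbE_\lambda[g(y)\,|\,x]$ has mean zero and $\langle f_1,f\rangle=\|g\|_2^2>0$, so it is not constant. Every element of $G_0:=\{U:(U,0)\in G\}$ fixes $f_1$ and commutes with $S$. By Veech's theorem, the closed group $G_0$ is compact. The map $\kappa:(U,t)\mapsto t\bmod1$ induces a continuous surjection $\Gamma\to\bbT$, whose kernel is the image of $G_0\times\{0\}$. This surjection is open, so $\Gamma$ is an extension of a compact group by a compact group.

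\emph{The tree has an infinite branch.} By (a), the maps $(U,t)\mapsto\ell(U)-t$ and $(U,t)\mapsto\chi_v(U)$ induce continuous homomorphisms on $\Gamma$. The first is real-valued, so it vanishes by compactness. Hence $\kappa=\sum_{|v|=1}\chi_v$ on $\Gamma$.

For each $k$, only finitely many $\chi_v$ with $|v|=k$ are non-trivial on $\Gamma$. Indeed, along any infinite sequence of distinct such nodes, (b) gives $e^{2\pi i\chi_v}\to1$ pointwise, so the Haar integrals tend to $1$, whereas a non-trivial character has integral $0$. The relations (c) are therefore finite sums in the abelian group $\mathrm{Hom}(\Gamma,\bbT)$.

Since $\kappa$ is onto, it has infinite order in this group, so some $\chi_v$ with $|v|=1$ has infinite order. If $\chi_v$ has infinite order, then so has $2\chi_v$, hence so has $\chi_{v'}$ for some child $v'$ of $v$. We obtain an infinite branch of $\tau$, a contradiction.
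\end{proof}

\begin{rmq}\label{rmq:chacon}
When $\mu$ is non-atomic, $\bfR\ltimes\bfX\to\bfR$ is not confined. Indeed, take $\xi=(\theta,x)$ and $(\theta',x')=\hat S_u\xi$, with $u$ uniform on $[0,1)$ and independent of $\xi$. This defines a self-joining in which $\theta$ and $\theta'$ are independent, while $x'\in\{x,Sx\}$.

Chacon's transformation has minimal self-joinings of all orders \cite{JRS}. Its centralizer consists of its powers, and $\ell(S^n):=n$ is a $\tau$-family of characters for $\tau=\{\emptyset\}$. So Proposition \ref{prop:flows} and Theorem \ref{thm:SId} apply, which proves the claim in Example \ref{exe:intro}.
\end{rmq}

\section{Simple systems with a tree of square roots}\label{sect:construction}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm:construction}
There is a continuous map $\tau\mapsto S_\tau$ from trees to automorphisms of $([0,1),\Leb)$ such that, for every $\tau$:
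\begin{enumerate}
\item[(i)] $S_\tau$ is mixing and has the $k$-fold PID property for all $k$;
\item[(ii)] $S_\tau$ is $2$-fold simple;
\item[(iii)] $S_\tau$ has a $\tau$-family of characters;
\item[(iv)] if $\tau$ has an infinite branch, $S_\tau$ is the time-one map of a mixing flow.
\end{enumerate}
\end{thm}

\subsection{The construction}

\subsubsection{The group of a tree}

Fix a tree $\tau$. Let $B$ be the abelian group with generators $a(v)$, $v\in\tau$, and relations $2a(v)=a(v^-)$ for $v\neq\emptyset$. Set $e:=a(\emptyset)$. The formulas
\[
\ell(a(v')):=2^{-|v'|},\qquad
\chi_v(a(v')):=\begin{cases}2^{|v|-|v'|-1}\bmod1&\text{if }v\preceq v',\\0&\text{otherwise,}\end{cases}
\]
respect the relations. They define homomorphisms $\ell:B\to\bbR$ and $\chi_v:B\to\bbT$, for $v\in\tau\setminus\{\emptyset\}$. Evaluating on generators shows that they satisfy the identities (c) of Definition \ref{def:characters}. Moreover, for $k\geq1$,
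\begin{equation}\label{eq:char_bound}
\sum_{|v|=k}\|\chi_v(a(v'))\|\leq2^{k-|v'|}.
\end{equation}

Enumerate the non-empty elements of $\bbN^{<\bbN}$ as $v_0,v_1,\dots$, once and for all, so that each comes after its non-empty proper prefixes. Then $|v_n|\leq n+1$. Set
\[
\delta_n:=(3/4)^{|v_n|}\geq2^{-n-1},\qquad \tau_n:=\tau\cap\{\emptyset,v_0,\dots,v_{n-1}\},
\]
and let $B_n$ be the subgroup generated by the $a(v)$ with $v\in\tau_n$. If $v_n\in\tau$, put $a_n:=a(v_n)$ and $J_n:=\{0,1\}$. Otherwise put $a_n:=0$ and $J_n:=\{0\}$. In the first case $2a_n\in B_n$, while $a_n\notin B_n$ because $\chi_{v_n}$ vanishes on $B_n$. So in both cases
\[
B_{n+1}=\bigsqcup_{\eps\in J_n}(B_n+\eps a_n).
\]
By induction, $B_n$ and the restriction of $\ell$ to $B_n$ depend only on $\tau_n$, and $q_n:=[B_n:\bbZ e]\leq2^n$. Since $\ell(e)=1$, a half-open interval of integer length $h$ has exactly $q_nh$ preimages under $\ell$ in $B_n$.

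\subsubsection{Spacers}

\begin{lem}\label{lem:spacers}
Let $E$ be a non-empty finite set, $K\geq1$ and $\eta>0$. For all large $r$ there is a map $s:\{0,\dots,r-1\}\times\{0,1\}\to E$ with the following property. Let $k\leq K$, let $(j_1,\eps_1),\dots,(j_k,\eps_k)\in\bbZ\times\{0,1\}$ be distinct, and let $I$ be an interval of integers with $I+j_p\subset[0,r)$ for all $p$. Then, for every $P\subset E^k$,
\[
\left|\#\big\{i\in I:\ (s(i+j_p,\eps_p))_{p\leq k}\in P\big\}-|I|\frac{|P|}{|E|^k}\right|\leq\eta r .
\]
\end{lem}

\begin{proof}
Choose the $2r$ values of $s$ independently and uniformly. The count has expectation $|I||P|/|E|^k$, and modifying one value changes it by at most $k$. By the bounded differences inequality \cite{McD}, the estimate fails with probability at most $2\exp(-\eta^2r/k^2)$. We may assume that $I\neq\emptyset$ and, after a translation, that $j_1=0$. The number of conditions is then bounded by a polynomial in $r$, and a union bound concludes.
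\end{proof}

Starting from $h_0=\sigma_0=1$, define inductively
\[
w_n:=h_n+\sigma_n+1,\qquad h_{n+1}:=r_nw_n,\qquad\sigma_{n+1}:=2^{n+1}w_n .
\]
Here $r_n\geq4^{n+1}$ is so large that Lemma \ref{lem:spacers} applies with $K=n+2$, $\eta=4^{-n}$ and any $E$ with at most $2^n\sigma_n$ elements. These integers do not depend on $\tau$, and
\begin{equation}\label{eq:parameters}
1\leq\sigma_n\leq2^{-n}h_n,\qquad w_n\leq4^{-n}h_{n+1}.
\end{equation}
Set
\[
F_n:=\{b\in B_n:0\leq\ell(b)<h_n\},\qquad E_n:=\{b\in B_n:0\leq\ell(b)<\sigma_n\}.
\]
Let $s_n$ be a map with values in $E_n$ given by Lemma \ref{lem:spacers}, chosen as a function of $\tau_n$ only. For $(i,\eps)\in C_n:=\{0,\dots,r_n-1\}\times J_n$, define
\[
\slot_n(i,\eps):=\begin{cases}(i,\eps)&\text{if }i<\delta_nr_n,\\(i,0)&\text{if }i\geq\delta_nr_n,\end{cases}
\]
\[
c_n(i,\eps):=iw_ne+\eps a_n+s_n(\slot_n(i,\eps)).
\]
The $i$-th \emph{column} of $F_{n+1}$ is $\{b\in F_{n+1}:iw_n\leq\ell(b)<(i+1)w_n\}$. The set $F_n+c_n(i,\eps)$ lies in this column and in the coset $B_n+\eps a_n$. So these translates of $F_n$ are pairwise disjoint, and each column contains $|J_n|$ of them.

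\subsubsection{The action}

Let $X_n:=F_n\times C_n\times C_{n+1}\times\cdots$, with coordinates $f_n(x)$ and $z_j(x)=(i_j(x),\eps_j(x))$ for $j\geq n$. We embed $X_n$ in $X_{n+1}$ by keeping the coordinates $z_j$ with $j>n$ and setting
\begin{equation}\label{eq:embedding}
f_{n+1}(x)=f_n(x)+c_n(z_n(x)).
\end{equation}
For the uniform product measure, $X_n$ fills a proportion $h_n/w_n$ of $X_{n+1}$. By \eqref{eq:parameters}, $X:=\bigcup_nX_n$ therefore carries a probability measure $\mu$ that is uniform on each $X_n$, with
\[
\mu(X_n)=\prod_{j\geq n}\frac{h_j}{w_j}=1-O(2^{-n}).
\]
The fibres of $f_n$ are the \emph{levels of order $n$}, and a \emph{cylinder of order $n$} is a union of such levels. A cylinder of order $m$ is also one of every order $n\geq m$, and cylinders are dense in the measure algebra.

For $b\in B$, put $V_b(f,z_n,z_{n+1},\dots):=(f+b,z_n,z_{n+1},\dots)$ whenever $f$ and $f+b$ both belong to $F_n$. These partial maps are compatible with \eqref{eq:embedding}. When $b\in B_n$, the domain fills a proportion at least $1-(|\ell(b)|+1)/h_n$ of $X_n$. We thus get a measure preserving action of $B$, and we define
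\[
S=S_\tau:=V_e .
\]
For almost every $x$ and all large $n$,
\begin{equation}\label{eq:eventually}
f_n(V_bx)=f_n(x)+b\quad\text{and}\quad z_n(V_bx)=z_n(x).
\end{equation}

We identify $X$ with $[0,1)$ by cutting and stacking. The set $X_n$ is the interval $[0,\mu(X_n))$. Each level of order $n$ is a subinterval, cut into equal parts according to the lexicographic order on $z_n$. The levels in $X_{n+1}\setminus X_n$ are arranged in an order depending only on $\tau_{n+1}$. Then $S$ maps the level $f$ onto the level $f+e$ by a translation. If $\tau_n=\tau'_n$, the maps $S_\tau$ and $S_{\tau'}$ agree outside a set of measure $O(2^{-n})$. So $\tau\mapsto S_\tau$ is continuous.

\subsection{Estimates along diagonal segments}

In this part, the constants in $O(\cdot)$ depend only on the number $k$ of coordinates. A function on $F_{n+1}^k$ is also viewed as a function on $X_{n+1}^k$, through $f_{n+1}$. An \emph{$n$-upper event} is a subset of $X_{n+1}^k$ defined by a measurable condition on the coordinates $z_j(x_p)$ with $j>n$ and $p\leq k$. A \emph{diagonal segment} of $F_{n+1}^k$ is a non-empty set
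\[
D=\{(b_1+te,\dots,b_k+te):t\in\bbZ\}\cap F_{n+1}^k .
\]
The admissible $t$ form an interval, and the diagonal segments partition $F_{n+1}^k$. We set
\[
\Err(D):=2^{-n}|D|+4^{-n}h_{n+1}.
\]

\begin{lem}\label{lem:transfer}
Let $M\geq0$, and let $g:F_{n+1}^k\to[-1,1]$ satisfy $\sum_Dg\leq M\,\Err(D)$ for every diagonal segment $D$. For every $k$-fold self-joining $\lambda$ of $S$ and every $n$-upper event $G$,
\[
\int_Gg\,d\lambda\leq(2M+k)2^{-n}.
\]
\end{lem}

\begin{proof}
By invariance of $\lambda$, the image of $\lambda|_G$ on $F_{n+1}^k$ gives the same mass to all points of a diagonal segment. If $|D|>2^{-n}h_{n+1}$, the mean of $g$ on $D$ is at most $2M2^{-n}$. If $|D|\leq2^{-n}h_{n+1}$, each point of $D$ has a coordinate $b$ with $b+|D|e\notin F_{n+1}$, hence with $\ell(b)\geq h_{n+1}-\lfloor2^{-n}h_{n+1}\rfloor$. Since the marginals of $\lambda$ equal $\mu$, these points have total mass at most $k2^{-n}$.
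\end{proof}

All applications of this lemma use the following description of a segment $D$. Let $\eps_p\in J_n$ be such that $b_p\in B_n+\eps_pa_n$. Write $t=u+iw_n$ with $0\leq u<w_n$. For each residue $u$, there are unique $j_p\in\bbZ$ and $y_p\in B_n$, depending on $u$, such that
\[
b_p+ue=j_pw_ne+\eps_pa_n+y_p,\qquad0\leq\ell(y_p)<w_n .
\]
For fixed $p$, as $u$ varies, the numbers $\ell(y_p)$ are distinct and congruent modulo $1$. Call $u$ \emph{regular} if $\sigma_n\leq\ell(y_p)<h_n$ for all $p$. There are at most $k(2\sigma_n+1)$ irregular residues. By \eqref{eq:parameters}, they account for at most
\begin{equation}\label{eq:irregular}
k(2\sigma_n+1)\big(|D|/w_n+1\big)=O(\Err(D))
\end{equation}
points of $D$. If $u$ is regular, then $y_p-E_n\subset F_n$, and $t=u+iw_n$ is admissible exactly when $i$ belongs to
\[
I_u:=\{i\in\bbZ:\ 0\leq i+j_p<r_n\text{ for all }p\}.
\]
For such $i$, the level $b_p+te$ of order $n+1$ is contained in $X_n$, and on this level
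\begin{equation}\label{eq:regular}
z_n=(i+j_p,\eps_p),\qquad f_n=y_p-s_n\big(\slot_n(i+j_p,\eps_p)\big).
\end{equation}

\begin{defi}
Points $x_1,\dots,x_k\in X_n$ are \emph{separated at stage $n$} if the slots $\slot_n(z_n(x_p))$ are pairwise distinct. We denote by $\Sep_n\subset X_n^k$ the set of such $k$-tuples.
\end{defi}

Separated points behave independently, whatever the joining:

\begin{lem}\label{lem:separation}
Let $A_1,\dots,A_k$ be cylinders of order $m$, and set
\[
\varphi(x_1,\dots,x_k):=\prod_p\one_{A_p}(x_p)-\prod_p\mu(A_p).
\]
If $n>m$ and $n+2\geq k$, then for every $k$-fold self-joining $\lambda$ and every $n$-upper event $G$,
\[
\int_{\Sep_n\cap G}\varphi\,d\lambda=O(2^{-n}).
\]
\end{lem}

\begin{proof}
Set $g:=\varphi\one_{\Sep_n}$, which is a function on $F_{n+1}^k$. By Lemma \ref{lem:transfer}, applied to $g$ and $-g$, it suffices to prove that $\sum_Dg=O(\Err(D))$. By \eqref{eq:irregular}, we only have to treat regular residues $u$.

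The set $y_p-E_n=\{f\in B_n:\ell(y_p)-\sigma_n<\ell(f)\leq\ell(y_p)\}$ has the cardinality of $2^n$ columns of $F_n$, since $\sigma_n=2^nw_{n-1}$, and it contains $2^n-1$ entire columns. As $A_p$ is a cylinder of order $n-1$, the set $f_n(A_p)$ has the same density $\mu(A_p)/\mu(X_n)$ in every column. Hence
\begin{equation}\label{eq:slab}
\frac{\#\{s\in E_n:\ y_p-s\in f_n(A_p)\}}{|E_n|}=\mu(A_p)+O(2^{-n}).
\end{equation}

Cut $I_u$ into at most $k+1$ intervals, on each of which every condition $i+j_p<\delta_nr_n$ has a constant truth value. On such an interval $I'$, the slots are $(i+j_p,\eps'_p)$, with $\eps'_p$ independent of $i$. If two of the pairs $(j_p,\eps'_p)$ coincide, then $g$ vanishes along $I'$. Otherwise all the corresponding tuples are separated. In that case \eqref{eq:regular}, Lemma \ref{lem:spacers} and \eqref{eq:slab} show that the sum of $g$ along $I'$ is $O(2^{-n}|I'|+4^{-n}r_n)$. Summing over $I'$ and over the at most $w_n$ regular residues gives $O(\Err(D))$.
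\end{proof}

Now take $k=2$. Write $\Sep_{\geq N}:=\bigcup_{n\geq N}\Sep_n$. For $n\leq N'$, the set
\[
G_{n,N'}:=X_{n+1}^2\setminus\bigcup_{n<j\leq N'}\Sep_j
\]
is an $n$-upper event. The sets $\Sep_n\cap G_{n,N'}$, for $N\leq n\leq N'$, partition $\bigcup_{N\leq n\leq N'}\Sep_n$. Summing the estimates of Lemma \ref{lem:separation} and letting $N'\to\infty$, we get, uniformly over all $2$-fold self-joinings $\lambda$,
\begin{equation}\label{eq:tail}
\int_{\Sep_{\geq N}}\varphi\,d\lambda=O(2^{-N})\qquad(N>m).
\end{equation}

Call a pair $(x,x')$ \emph{aligned} if it is separated at only finitely many stages, and set
\[
\Act_n:=\{(x,x')\in X_n^2:\ \eps_n(x)\neq\eps_n(x')\}.
\]

\begin{lem}\label{lem:summable}
For every $2$-fold self-joining $\lambda$, we have $\sum_n\delta_n\one_{\Act_n}<\infty$ at $\lambda$-almost every aligned pair.
\end{lem}

\begin{proof}
Consider $g:=\delta_n\one_{\Act_n}-\one_{\Sep_n}$ on a diagonal segment, and a regular residue $u$. If $\eps_1=\eps_2$ or $j_1\neq j_2$, then $g\leq0$ along $I_u$. In the remaining case, $i+j_1$ runs over all of $\{0,\dots,r_n-1\}$, and the pair is separated when $i+j_1<\delta_nr_n$. So the sum of $g$ along $I_u$ is again at most $0$. By \eqref{eq:irregular} and Lemma \ref{lem:transfer},
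\[
\delta_n\lambda(\Act_n\cap G_{n,N'})\leq\lambda(\Sep_n\cap G_{n,N'})+O(2^{-n}).
\]
For $N\leq n\leq N'$, the sets on the right are disjoint, and $\Act_n\setminus\Sep_{\geq N}\subset G_{n,N'}$. Summing over $n$ and letting $N'\to\infty$ gives
\[
\int_{X^2\setminus\Sep_{\geq N}}\ \sum_{n\geq N}\delta_n\one_{\Act_n}\,d\lambda\leq1+O(2^{-N}).
\]
The set of aligned pairs is the union over $N$ of the sets $X^2\setminus\Sep_{\geq N}$.
\end{proof}

\subsection{Mixing and the PID property}

\begin{proof}[Proof of Theorem \ref{thm:construction} (i)]
Let $|t|\geq h_N$, and take a typical $x$ such that $x$ and $x':=S^tx$ both lie in $X_N$. By \eqref{eq:eventually}, for large $n$ we have $z_n(x)=z_n(x')$ and $f_n(x')-f_n(x)=te$. The equality $z_n(x)=z_n(x')$ cannot hold for all $n\geq N$, for then \eqref{eq:embedding} would give $te\in F_N-F_N$, hence $|t|<h_N$. Let $n\geq N$ be the last stage at which it fails. Then $f_{n+1}(x')-f_{n+1}(x)=te\in B_n$, so $\eps_n(x)=\eps_n(x')$ and therefore $i_n(x)\neq i_n(x')$. Thus $(x,x')\in\Sep_n$.

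The graph joining of $S^t$ thus gives mass $1-O(2^{-N})$ to $\Sep_{\geq N}$. By \eqref{eq:tail}, for cylinders of order less than $N$,
\[
\mu(A_1\cap S^{-t}A_2)-\mu(A_1)\mu(A_2)=O(2^{-N})\qquad(|t|\geq h_N).
\]
Hence $S$ is mixing.

Let $\lambda$ be a pairwise independent $k$-fold self-joining. Two given coordinates lie in $X_n$ with the same $i_n$ with probability at most $1/r_n$. So $\lambda(\Sep_n)\to1$. Lemma \ref{lem:separation} with $G=X_{n+1}^k$ gives $\int\varphi\,d\lambda=0$ for all cylinders, and $\lambda=\mu^{\otimes k}$.
\end{proof}

\subsection{Simplicity}

For a cylinder $A$ and $b\in B$, set $N_A(b):=\mu(V_b^{-1}A\,\triangle\,A)$. This function of $b$ is symmetric and subadditive. We first show that deep roots are close to the identity.

\begin{lem}\label{lem:small}
For each cylinder $A$, there is a constant $M_A$ such that $N_A(a(v))\leq M_A(3/4)^{|v|}$ for all $v\in\tau$.
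\end{lem}

\begin{proof}
Let $A$ have order $m$, and let $v=v_n\in\tau$ with $n\geq m$. Put $a':=a(v^-)=2a_n\in B_n$. Consider the points $x\in X_n$ such that $i:=i_n(x)\geq\delta_nr_n$ and $f_n(x)+a'\in F_n$. The other points of $X$ have total measure at most
\[
\mu(X\setminus X_n)+\delta_n+1/r_n+1/h_n\leq M\delta_n,
\]
for an absolute constant $M$.

For the points considered, $c_n(i,1)=c_n(i,0)+a_n$. By \eqref{eq:embedding}, $V_{a_n}x$ lies in $X_n$ and
\[
f_n(V_{a_n}x)=f_n(x)+\eps_n(x)\,a' .
\]
On $X_n$, the variable $\eps_n$ is uniform on $\{0,1\}$ and independent of $f_n$. Hence
\[
N_A(a(v))\leq\tfrac12N_A(a(v^-))+M(3/4)^{|v|}.
\]
Choose $M_A\geq3M$ such that the claim holds on the finite set $\tau_m$. Since $\frac12\cdot\frac43M_A+M\leq M_A$, the claim follows by induction on $|v|$.
\end{proof}

For $(x,x')\in X_n^2$, define the \emph{displacement} $d_n(x,x'):=f_n(x')-f_n(x)$. If the pair is not separated at stage $n$, the two points have the same column and the same spacer, so
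\begin{equation}\label{eq:increment}
d_{n+1}-d_n=\big(\eps_n(x')-\eps_n(x)\big)a_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:construction} (ii)]
Let $\lambda$ be an ergodic $2$-fold self-joining. By \eqref{eq:eventually}, the set of aligned pairs is invariant modulo $\lambda$. If it is null, then $\lambda(\Sep_{\geq N})=1$ for all $N$, and \eqref{eq:tail} gives $\lambda=\mu\otimes\mu$. So assume that almost every pair is aligned.

By \eqref{eq:increment} and Lemmas \ref{lem:summable} and \ref{lem:small}, almost surely $\sum_nN_A(d_{n+1}-d_n)<\infty$ for every cylinder $A$, the sum being over large $n$. So $V_{d_n}A$ and $V_{d_n}^{-1}A$ are Cauchy sequences, and $V_{d_n}$ converges to some $U\in C(S)$. By \eqref{eq:eventually}, this limit is an invariant function of $(x,x')$, hence it is almost surely constant. It remains to prove that $x'=Ux$ almost surely.

Fix a cylinder $A$ and $0<\eta\leq1/8$. Choose a cylinder $A'$ with $\mu(U^{-1}A\,\triangle\,A')<\eta$, and set
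\[
\Delta:=\{d\in B:\ \mu(V_d^{-1}A\,\triangle\,A')<2\eta\}.
\]
Take $n$ so large that $A$ and $A'$ have order $n$ and $\mu(X_n)\geq1/2$. Let
\[
H_n:=\{(x,x')\in X_n^2\setminus\Sep_n:\ d_n(x,x')\in\Delta,\ \one_A(x')\neq\one_{A'}(x)\}.
\]
We count the points of $H_n$ on a diagonal segment $D$. A regular residue can contribute only if $j_1=j_2$. In that case, by \eqref{eq:regular}, the non-separated pairs have displacement
\[
d:=y_2-y_1=b_2-b_1-(\eps_2-\eps_1)a_n,
\]
which depends only on $D$. Suppose that some regular residue contributes. Then $d\in\Delta$, and $|D|\geq(r_n-1)w_n\geq h_{n+1}/2$ because $|I_u|=r_n$. Let $P$ be the set of $f\in F_n$ such that $f+d\in F_n$ and $\one_{f_n(A)}(f+d)\neq\one_{f_n(A')}(f)$. The levels indexed by $P$ lie in $V_d^{-1}A\,\triangle\,A'$, so $|P|\leq4\eta|F_n|$.

A contributing pair satisfies $f_n(x)\in P$. By \eqref{eq:regular} and Lemma \ref{lem:spacers}, used with $k=1$ on at most two intervals, a regular residue contributes at most
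\[
r_n\frac{|P\cap(y_1-E_n)|}{|E_n|}+2\cdot4^{-n}r_n
\]
points. A given $f\in P$ belongs to $y_1-E_n$ for at most $\sigma_n$ residues. So the first terms add up to at most
\[
\frac{r_n\sigma_n|P|}{|E_n|}=r_nh_n\frac{|P|}{|F_n|}\leq4\eta h_{n+1}\leq8\eta|D|.
\]
With \eqref{eq:irregular}, we get $\sum_D(\one_{H_n}-8\eta)\leq O(\Err(D))$ for every $D$. Lemma \ref{lem:transfer} then gives $\lambda(H_n)\leq8\eta+O(2^{-n})$.

For almost every pair and all large $n$, we have $(x,x')\in X_n^2\setminus\Sep_n$ and $d_n\in\Delta$. By Fatou's lemma, $\lambda\{\one_A(x')\neq\one_{A'}(x)\}\leq8\eta$, so
\[
\lambda\{\one_A(x')\neq\one_A(Ux)\}\leq9\eta .
\]
As $\eta$ and $A$ are arbitrary, $\lambda$ is the graph joining of $U$.
\end{proof}

\subsection{The centralizer}

\begin{proof}[Proof of Theorem \ref{thm:construction} (iii)]
Let $U\in C(S)$. Its graph joining is ergodic and differs from $\mu\otimes\mu$. As we saw at the start of the previous proof, $(x,Ux)$ is then aligned for almost every $x$. Write $d_n:=d_n(x,Ux)$. By \eqref{eq:increment} and \eqref{eq:char_bound}, for large $n$ and all $k$,
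\[
|\ell(d_{n+1}-d_n)|\leq\delta_n\one_{\Act_n},\qquad
\sum_{|v|=k}\|\chi_v(d_{n+1}-d_n)\|\leq2^k\delta_n\one_{\Act_n}.
\]
These bounds are almost surely summable in $n$, by Lemma \ref{lem:summable}. So the limits
\[
\ell(U):=\lim_n\ell(d_n),\qquad\chi_v(U):=\lim_n\chi_v(d_n)
\]
exist, and for each $k$
\begin{equation}\label{eq:l1}
\sum_{|v|=k}\|\chi_v(U)-\chi_v(d_n)\|\longrightarrow0 .
\end{equation}
By \eqref{eq:eventually}, the limits are $S$-invariant functions of $x$, so they depend only on $U$.

The identity $d_n(x,U'Ux)=d_n(x,Ux)+d_n(Ux,U'Ux)$ shows that $\ell$ and $\chi_v$ are homomorphisms on $C(S)$. With $\psi_n:=\one_{X_n}e^{2\pi i\chi_v(f_n)}$, we have
\[
e^{2\pi i\chi_v(U)}=\lim_n\int\psi_n\circ U\cdot\overline{\psi_n}\,d\mu .
\]
Hence $\chi_v$ is Borel, and therefore continuous. The same argument, applied to $e^{it\ell}$ for all real $t$, works for $\ell$.

Finally, (a) holds because $d_n(x,Sx)=e$ for large $n$. Properties (b) and (c) hold on $B$, where the sums are finite, and they pass to the limit by \eqref{eq:l1}.
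\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction} (iv)]
Let $(\beta_k)_{k\geq0}$ be an infinite branch, with $|\beta_k|=k$. There is a homomorphism $\iota:\bbZ[1/2]\to B$ with $\iota(2^{-k})=a(\beta_k)$. If $t$ is dyadic and $|t|<2^{-k}$, then $|t|$ is a finite sum of distinct numbers $2^{-j}$ with $j>k$. By Lemma \ref{lem:small},
\[
N_A(\iota(t))\leq M_A\sum_{j>k}(3/4)^j
\]
for every cylinder $A$. So $t\mapsto V_{\iota(t)}$ extends to a continuous homomorphism $t\mapsto S_t$ from $\bbR$ to the automorphisms of $(X,\mu)$, with $S_1=S$. Any such homomorphism is realized by a measurable flow \cite{Mac}. This flow is mixing, because $S_1$ is mixing and $\{f\circ S_t:0\leq t\leq1\}$ is compact in $L^2(\mu)$ for each $f$.
\end{proof}

\section{Application to the description of $\W^\perp$}\label{sect:application}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bfX_\tau:=([0,1),\Leb,S_\tau)$ be given by Theorem \ref{thm:construction}, and let $T_\tau$ be the transformation of $\bfR\ltimes\bfX_\tau$. It depends continuously on $\tau$, and it is ergodic since $S_\tau$ is weakly mixing.

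If $\tau$ is well-founded, $\bfX_\tau$ is disjoint from every ergodic embeddable system by Proposition \ref{prop:flows}. Theorem \ref{thm:SId} then gives $T_\tau\in\M(\W^\perp)$.

If $\tau$ has an infinite branch, $S_\tau$ is the time-one map of a mixing flow $(S_t)$. Since $S_{\{\theta+\alpha\}}S_1^{\lfloor\theta+\alpha\rfloor}=S_\alpha S_\theta$, the map $(\theta,x)\mapsto(\theta,S_\theta x)$ conjugates $T_\tau$ to the product of $\bfR$ and the mixing map $S_\alpha$.
\end{proof}

For the upper bounds on complexity, we recall some standard facts. The ergodic, the weakly mixing and the mixing elements of $\Aut$ form Borel sets. The couplings of $k$ copies of $([0,1)^2,\Leb)$ form a compact metrizable space, for convergence on measurable rectangles. The number $\lambda(A_1\times\dots\times A_k)$ is jointly continuous in $\lambda$ and in the elements $A_p$ of the measure algebra. Consequently, being a joining of $T_1,\dots,T_k$ is a closed condition on $(\lambda,T_1,\dots,T_k)$, and the independence of two groups of coordinates is a closed condition on $\lambda$.

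\begin{proof}[Proof of Theorem \ref{thm:complexity}]
If $\M(\W^\perp)\subset\mathcal K\subset\Mix^\perp$, Theorem \ref{thm:main} shows that $T_\tau\in\mathcal K$ exactly when $\tau$ is well-founded. So every coanalytic subset of a zero-dimensional Polish space reduces continuously to $\mathcal K$, and $\mathcal K$ is not analytic. By Proposition \ref{prop:multiplier}, this applies to the four classes in the statement.

Let $\C$ be $\W$ or $\Mix$. Every non-trivial member of $\C$ is isomorphic to an element of $\Aut$. An ergodic $T$ lies outside $\C^\perp$ if and only if there are $Q\in\C$ and a non-product joining of $T$ and $Q$. By Proposition \ref{prop:multiplier} (iii), it lies outside $\M(\C^\perp)$ if and only if there are $Q\in\C$ and a joining of $T$, $T$ and $Q$ whose last coordinate is not independent of the first two. Both conditions are analytic, so the four classes are coanalytic.
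\end{proof}

By contrast, the test on self-joinings makes confinement a Borel property. Let $\mathrm{End}$ be the Polish space of measure preserving maps $\pi$ of $([0,1)^2,\Leb)$, with pointwise convergence of $\pi^{-1}$ on the measure algebra.

\begin{lem}\label{lem:borel}
The triples $(E,T,\pi)\in\Aut^2\times\mathrm{End}$ such that $\pi$ is a factor map making $E$ a confined extension of $T$ form a $G_\delta$ set.
\end{lem}

\begin{proof}
The equation $\pi\circ E=T\circ\pi$ defines a closed set. Within it, confinement fails exactly when $E$ has a self-joining $\lambda$ such that $(\pi\times\pi)_*\lambda$ is the product measure but $\lambda$ is not. The quadruples $(E,T,\pi,\lambda)$ with these properties form the intersection of a closed set and an open set, hence an $F_\sigma$ set. Its projection along the compact space of couplings is again $F_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no_structure}]
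Let $\A'\subset\Aut$ be the set of confined extensions of members of $\A$. Up to isomorphism, it contains all such extensions. It is analytic by Lemma \ref{lem:borel}, and its members are disjoint from all mixing systems.

In a joining of $T_\tau$ and $E\in\A'$, denote the coordinates by $(\theta,x)$ and $\zeta$. Since $\theta$ and $x$ are independent, relative independence over $\bfR$ means that $x$ is independent of $(\theta,\zeta)$. Let $\mathcal N$ be the set of trees $\tau$ for which this fails for some $E\in\A'$ and some joining. The set $\mathcal N$ is analytic.

Suppose that $\tau$ has an infinite branch, and consider such a joining. By Proposition \ref{prop:multiplier} (iv), applied to $\bfR$, the system generated by $(\theta,\zeta)$ is disjoint from all mixing systems. So the variable $S_\theta x$, which generates a mixing factor, is independent of $(\theta,\zeta)$. Since each $S_\theta$ preserves the measure, $x$ is also independent of $(\theta,\zeta)$. Thus $\tau\notin\mathcal N$.

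So $\mathcal N$ is an analytic set of well-founded trees, and it cannot contain them all. Any well-founded $\tau\notin\mathcal N$ has the required property. Finally, if $T_\tau$ were a factor of some $E\in\A'$, then $x$ would be a function of $\zeta$ in the associated joining, which contradicts their independence.
\end{proof}

Our results exclude Borel and analytic descriptions of $\W^\perp$. They leave room for a description by transfinite induction, necessarily of unbounded countable length, like the one known for distal systems. This leads to the following question.

\begin{quest}
Is there a coanalytic rank on $\W^\perp$, or on $\M(\W^\perp)$, with a natural definition in terms of self-joinings?
\end{quest}

\end{document}
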